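# Speed Limits and Exact Minimum-Time Pulses for Cavity Optomechanical Cooling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mechanical resonator can be cooled by exchanging its state with that of an empty cavity mode, and the exchange should end before the environment reheats it. We study the shortest duration $T^*(G)$ of an exact exchange when the coupling rate is bounded by $G$, without the rotating wave approximation. For $G<1/2$ we prove that $T^*\ge\pi/(\sqrt{1+2G}-\sqrt{1-2G})$. Equality holds exactly at $G=m/(m^2+1)$, $m=3,5,\dots$, where a constant pulse is therefore optimal among all measurable controls. We solve the problem on an interval to the right of each of these points and find a cube-root singularity on the left. For weak coupling we show that $T^*$ obeys an explicit equation of Kepler type with remainder $O(G^{3/2})$. For strong coupling we show that $T^*$ is of exact order $G^{-1/2}$.

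## 1. Introduction

Radiation pressure couples the light stored in a cavity to the vibrations of a mirror. This interaction is used to sense weak forces, to convert quantum information between different carriers and to test quantum mechanics with massive objects [1]. Many of these uses require a mirror in its ground state. Since the mirror is constantly heated by its surroundings, it matters how quickly that state can be prepared.

A fast way to prepare it is to modulate the coupling so that the mirror and the cavity exchange their states. Wang et al. [13] found numerically that this can be done within one mechanical period, and Jacobs et al. [2] later found further fast protocols by numerical path tracing. Machnes et al. [6] derived approximate pulse sequences from the Baker–Campbell–Hausdorff expansion. Liu et al. [5] identified constant couplings at which the rotating and counter-rotating oscillations are commensurate. For a single parametric oscillator, minimum-time problems have been solved rigorously [12]. Several oscillators sharing one control are harder to treat, and a recent study of such a problem for trapped atoms leaves the global optimum open [8].

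The closest work is that of Stefanatos [10], who posed the minimum-time problem with $|g(t)|\le G$. He proved that the target is reachable for every $G>0$ and found the best *constant* pulses, whose amplitudes and durations are

$$G_m=\frac{m}{m^2+1},\qquad T_m=\frac{\pi}{2}\sqrt{m^2+1},\qquad m=3,5,7,\dots \tag{1}$$

He treated general controls numerically, for $11/122\le G\le1/2$. The computations suggested that the pulses (1) with $m\le 11$ are optimal at $G=G_m$, and that the minimum time has kinks there, as in the transport problem of [11]. To our knowledge neither observation has been proved, and no sharp lower bound is available for time-dependent controls.

In this article we treat the problem analytically. Sections 2 and 3 reduce it to four scalar identities. In section 4 we derive a speed limit, which proves the optimality of (1) for every $m$, and we find the order of the minimum time at strong coupling. In section 5 we determine the minimum time at weak coupling, with an error that vanishes as $G\to0$. In section 6 we obtain the exact optimal control for $G$ slightly above $G_m$ and the singularity for $G$ slightly below. Section 7 lists what remains open.

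## 2. Optomechanical System and Its Normal Modes

We use the lossless, red-detuned model of [10,13]. With $\hbar$ and the mechanical frequency set to one, the Hamiltonian is

$$\mathcal H=\hat a^\dagger\hat a+\hat b^\dagger\hat b+g(t)(\hat a^\dagger+\hat a)(\hat b^\dagger+\hat b),$$

where $\hat a$ and $\hat b$ annihilate photons and phonons. The control $g$ is real and measurable, with $|g|\le G$. Initially the cavity is empty, $\langle\hat b^\dagger\hat b\rangle=n_b>0$, and the other normally ordered second moments vanish. The target in [10] is the same set of moments with the two populations exchanged.

The modes $\hat c_\sigma=(\hat a+\sigma\hat b)/\sqrt2$, $\sigma=\pm$, are uncoupled. Their quadratures obey

$$\dot x_\sigma=p_\sigma,\qquad \dot p_\sigma=-(1+2\sigma g)x_\sigma . \tag{2}$$

Let $M_\sigma\in SL(2,\mathbb R)$ be the transition matrix of (2) over a pulse of duration $T$, and let $R(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}$. Describing an exchange by the phases of two unsqueezed normal modes is familiar from ion traps [4]. Here it takes the following form.

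**Lemma 1.** *The final phonon number is zero if and only if*

$$M_+=-M_-\ \text{ is a rotation}. \tag{3}$$

*This is also equivalent to reaching the target of [10].*

**Proof.** The pulse sends $\hat c_\sigma$ to $\alpha_\sigma\hat c_\sigma+\beta_\sigma\hat c_\sigma^\dagger$, where $|\alpha_\sigma|^2-|\beta_\sigma|^2=1$. The final phonon number is

$$\frac{n_b}{4}\left(|\alpha_++\alpha_-|^2+|\beta_++\beta_-|^2\right)+\frac12\left(|\beta_+|^2+|\beta_-|^2\right).$$

It vanishes exactly when $\beta_\pm=0$ and $\alpha_+=-\alpha_-$, which is (3). In that case $\hat a\mapsto\alpha_+\hat b$ and $\hat b\mapsto\alpha_+\hat a$, so the target is reached. Conversely, the target has no phonons. ∎

We call a control satisfying (3) a *cooling pulse* and denote the least possible duration by $T^*(G)$. The minimum is attained, because cooling pulses exist by (1) and $M_\pm$ depend continuously on bounded controls in the weak-* topology. Condition (3) is preserved by time reversal, by appending intervals with $g=0$, and by the change $g\to-g$, which interchanges the modes.

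## 3. Formulation of the Control Problem Using Prüfer Angles

Following Prüfer [7], we represent the direction of a nonzero real solution of (2) as $(x,p)\propto(\sin\varphi,\cos\varphi)$. Then

$$\dot\varphi=1+2\sigma g\sin^2\varphi. \tag{4}$$

During a cooling pulse all solutions of mode $\sigma$ gain the same angle $\theta_\sigma$, and $\theta_+-\theta_-$ is an odd multiple of $\pi$. Changing the sign of $g$ if necessary, we assume $\theta_+-\theta_-\ge\pi$.

For $G<1/2$ put

$$\omega_\sigma=\sqrt{1+2\sigma G},\qquad \nu=\omega_+-\omega_-,\qquad \Omega=\frac{\omega_++\omega_-}{2},\qquad h=1-\frac gG\in[0,2].$$

Everything in this section that concerns only $\sigma=+$ also holds for $G\ge1/2$. We introduce a second angle by $(\omega_\sigma x,p)\propto(\sin\psi,\cos\psi)$, with $\psi=\varphi$ at the multiples of $\pi/2$. Thus $\tan\psi=\omega_\sigma\tan\varphi$, and

$$\dot\psi=\omega_\sigma-\sigma\frac{2G}{\omega_\sigma}\,h\sin^2\psi. \tag{5}$$

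Using the continuous branches that vanish at zero, define

$$\Gamma_{\sigma0}(\theta)=2\arctan\left(\omega_\sigma\tan\tfrac\theta2\right),\qquad \Gamma_{\sigma1}(\theta)=2\arctan\left(\omega_\sigma^{-1}\tan\tfrac\theta2\right).$$

For $j=0,1$, the values $\varphi=j\pi/2\pm\theta/2$ correspond to $\psi=j\pi/2\pm\Gamma_{\sigma j}(\theta)/2$. The two functions are increasing, fix the multiples of $\pi$ and are inverse to each other. In particular,

$$\min_j\Gamma_{\sigma j}(\theta)\le\theta\le\max_j\Gamma_{\sigma j}(\theta). \tag{6}$$

Until section 6, the pulse occupies the interval $[-S,S]$, with $T=2S$.

**Lemma 2.** *(a) For a cooling pulse and each $\sigma,j$, there is a solution $\psi_{\sigma j}$ of (5) with $\psi_{\sigma j}(-S)+\psi_{\sigma j}(S)=j\pi$ and*

$$\Gamma_{\sigma j}(\theta_\sigma)=\omega_\sigma T-\sigma\frac{2G}{\omega_\sigma}I_{\sigma j},\qquad I_{\sigma j}=\int_{-S}^{S}h\sin^2\psi_{\sigma j}\,dt. \tag{7}$$

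*(b) Conversely, let $g$ be even and let $\psi_{\sigma j}$ solve (5) with $\psi_{\sigma j}(0)=j\pi/2$. If the four identities (7) hold for some numbers $\theta_+=\theta_-+\pi$, then $g$ is a cooling pulse.*

**Proof.** (a) Take the solution whose angle $\varphi$ starts at $j\pi/2-\theta_\sigma/2$. It ends at $j\pi/2+\theta_\sigma/2$, and integration of (5) gives (7).

(b) The function $\psi_{\sigma j}-j\pi/2$ is odd, so (7) gives $\varphi(\pm S)=j\pi/2\pm\theta_\sigma/2$. The underlying solution $x$ is odd or even, so $x^2+p^2$ has the same value at $\pm S$. Hence $M_\sigma$ agrees with $R(\theta_\sigma)$ on two independent vectors. ∎

Part (a), on which the global lower bounds rest, assumes no symmetry of the control.

## 4. Speed Limits and Optimality of the Constant Pulses

**Theorem 3.** *Let $0<G<1/2$. The duration of every cooling pulse satisfies*

$$\pi\le\min_j\Gamma_{+j}(\omega_+T)-\max_j\Gamma_{-j}(\omega_-T)\le\nu T. \tag{8}$$

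*In particular,*

$$T^*(G)\ge\frac{\pi}{\sqrt{1+2G}-\sqrt{1-2G}}. \tag{9}$$

*Equality holds in (9) if and only if $G=G_m$ for an odd $m\ge3$. In that case $T^*=T_m$, and the only optimal controls are $g\equiv\pm G_m$.*

**Proof.** Since $I_{\sigma j}\ge0$, (7) gives $\Gamma_{+j}(\theta_+)\le\omega_+T$ and $\Gamma_{-j}(\theta_-)\ge\omega_-T$ for both $j$. Applying the inverse functions and (6), we obtain

$$\theta_+\le\min_j\Gamma_{+j}(\omega_+T)\le\omega_+T,\qquad \theta_-\ge\max_j\Gamma_{-j}(\omega_-T)\ge\omega_-T.$$

Subtraction proves (8).

If $\nu T=\pi$, then $\theta_+=\omega_+T$. Choose $j$ with $\Gamma_{+j}(\theta_+)\ge\theta_+$. Then (7) forces $I_{+j}=0$. The zeros of $\sin\psi_{+j}$ are those of a nontrivial solution $x$, so they are isolated. Therefore $g=G$ almost everywhere.

For this control the off-diagonal entries of $M_\sigma$ are $\omega_\sigma^{-1}\sin\omega_\sigma T$ and $-\omega_\sigma\sin\omega_\sigma T$. Since $\omega_\sigma\neq1$, the matrix is a rotation only if $\sin\omega_\sigma T=0$. Thus

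$$\omega_-T=k\pi,\qquad \omega_+T=(k+1)\pi \tag{10}$$

for an integer $k\ge1$, which is equivalent to (1) with $m=2k+1$. Conversely, (10) gives $M_+=-M_-=\pm\mathbb 1$. ∎

For the constructions below we use the Poincaré–Miranda theorem [3]. It states that a continuous map from a box in $\mathbb R^n$ to $\mathbb R^n$ has a zero if, for each $i$, its $i$th component is nonpositive on one of the two faces normal to the $i$th axis and nonnegative on the other.

**Theorem 4.** *For every $G\ge1/2$,*

$$\frac{\pi}{\sqrt{1+2G}}<T^*(G)\le\frac{7\pi}{2\sqrt{1+2G}}.$$

**Proof.** By (4), $\dot\varphi=1$ at $\varphi=0$, so an angle that starts at zero is positive afterwards. Hence $\theta_->0$ and $\theta_+>\pi$. Now (7) gives $\omega_+T\ge\Gamma_{+0}(\theta_+)>\pi$.

For the upper bound, apply $g=G$ for a time $\alpha/\omega_+$ and then $g=-G$ for a time $\beta/\omega_+$. Put $r=\sqrt{(2G-1)/(2G+1)}\in[0,1)$. The transition matrices $N_+$ and $N_-$ of this cell have traces $2f(\alpha,\beta)$ and $2f(\beta,\alpha)$, where

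$$f(\alpha,\beta)=\cos\alpha\cosh r\beta-\frac{1-r^2}{2}\,\sin\alpha\,\frac{\sinh r\beta}{r},$$

and the last fraction means $\beta$ if $r=0$. For a nonnegative second argument,

$$f(0,\cdot)\ge1,\qquad f(\pi/2,\cdot)\le0,\qquad f(2\pi/3,\cdot)\le-1/2.$$

The box $[0,2\pi/3]\times[0,\pi/2]$ therefore contains a point with $\operatorname{tr}N_+=-1$ and $\operatorname{tr}N_-=1$. By the Cayley–Hamilton theorem, $N_+^3=\mathbb 1$ and $N_-^3=-\mathbb 1$. Three cells thus form a cooling pulse of duration $3(\alpha+\beta)/\omega_+\le7\pi/(2\omega_+)$. ∎

The scale $G^{-1/2}$ is already suggested by the approximate sequences of [6], which couple the mirror to both cavity quadratures. Theorem 4 shows that one real coupling achieves it with exact cooling, and that the exponent is sharp.

## 5. Solution of the Minimum-Time Problem for Weak Coupling

In this section $G\to0$ and all implied constants are absolute. Note that $\Omega=1+O(G^2)$ and $\nu=2G/\Omega$.

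When $G\neq G_m$, a constant pulse of amplitude $G$ and duration near $\pi/\nu$ leaves squeezing behind, which must be removed by departing from $g=G$. The time lost in doing so will be measured by the weights

$$W_j(t)=\sin^2\left(\tfrac{j\pi}{2}+\omega_+t\right)+\cos^2\left(\tfrac{j\pi}{2}+\omega_-t\right)=1+(-1)^j\sin2\Omega t\,\sin\nu t. \tag{11}$$

**Lemma 5.** *Let $|T-\pi/\nu|\le2$, $j\in\{0,1\}$ and $0\le y\le2$.*

*(a) If $0\le h\le2$ on $[-S,S]$ and $\int h=y$, then $\int hW_j\ge Gy^2/2-O(G^{3/2})$.*

*(b) There is an even function $h=h_{j,y}$ with values $0$ and $2$, independent of $T$ and $L^1$-continuous in $y$, such that*

$$\int h=y,\qquad\int hW_j=\frac{Gy^2}{2}+O(G^{3/2}),\qquad\int h\cos2\Omega t\cos\nu t=O(G^{3/2}).$$

*Its support lies in $[-S,S]$, and $W_j=O(G)$ on that support.*

**Proof.** Since $W_j$ is even, we consider $t\in[0,S]$, where $\sin\nu t\ge0$. Let $t_n$ be the points at which $(-1)^j\sin2\Omega t_n=-1$. The numbers $d_n=\pi/2-\nu t_n$ form an arithmetic progression with step $2\pi G/\Omega^2$. For $t=t_n+x$ with $|x|\le\pi/(2\Omega)$,

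$$W_j=1-\cos2\Omega x\,\cos(d_n-\nu x).$$

Hence $W_j=O(G)$ exactly when $x$ and $d_n$ are $O(G^{1/2})$, and there

$$W_j=2x^2+\tfrac12d_n^2+O(G^2). \tag{12}$$

Let $q\ge0$ be supported in $|d|=O(G^{1/2})$ and have a bounded number of monotone pieces. Comparison with the integral gives

$$\sum_nq(d_n)=\frac1{2\pi G}\int_0^\infty q+O(\max q), \tag{13}$$

whenever the sum is taken over $t_n\le\pi/(2\nu)+O(1)$.

(a) Let $\lambda=Gy$. The positive part of $\lambda-2x^2-d^2/2$ has integral $\pi\lambda^2/4$ over the half-plane $d>0$. Its integral over $x$ alone is $O(G^{3/2})$. The error in (12) can be absorbed by increasing $\lambda$ by $O(G^2)$. Counting both halves of the pulse, (13) gives

$$\int_{-S}^S(\lambda-W_j)_+\le\frac{\lambda^2}{4G}+O(G^{3/2}).$$

The claim follows from $\int hW_j\ge\lambda y-2\int(\lambda-W_j)_+$.

(b) For each $t_n\le\pi/(2\nu)-2$, set $h=2$ on the two intervals centred at $\pm t_n$ with length

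$$w_n=\sqrt{(\varrho^2-d_n^2)_+}. \tag{14}$$

The mass $4\sum w_n$ is continuous in $\varrho$ and strictly increasing once it is positive. By (13) it equals $\varrho^2/(2G)+O(G^{1/2})$ for $\varrho\le3G^{1/2}$. Choose $\varrho$ so that the mass is $y$. Then $\varrho^2=2Gy+O(G^{3/2})$, and (12) and (13) give

$$\int hW_j=4\sum_n\left(\frac{w_n^3}{6}+\frac{d_n^2w_n}{2}\right)+O(G^2)=\frac{\varrho^4}{8G}+O(G^{3/2})=\frac{Gy^2}{2}+O(G^{3/2}).$$

Finally, $\cos2\Omega t$ is odd about the centre of each interval, while $\cos\nu t$ varies by $O(G^{3/2})$ across it. This proves the last estimate. ∎

**Theorem 6.** *Define*

$$K(T)=T-|\cos\Omega T|-\frac G2\cos^2\Omega T.$$

*The function $K$ is strictly increasing, and as $G\to0$,*

$$K(T^*)=\frac\pi\nu+O(G^{3/2}). \tag{15}$$

**Proof.** Almost everywhere,

$$K'\ge1-\Omega|\sin\Omega T|\,(1+G|\cos\Omega T|)\ge1-\Omega\sqrt{1+G^2}>0, \tag{16}$$

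because $\Omega^2=(1+\sqrt{1-4G^2})/2\le1-G^2$.

We first expand (7). Let $\epsilon=(\omega_\sigma-1)/(\omega_\sigma+1)=\sigma G/(2\omega_\sigma)+O(G^3)$. The relation between the two angles can be written as $e^{2i\psi}=e^{2i\varphi}(1-\epsilon e^{-2i\varphi})/(1-\epsilon e^{2i\varphi})$. Taking logarithms gives, uniformly in $\theta$,

$$\Gamma_{\sigma j}(\theta)=\theta+(-1)^j\frac{\sigma G}{\omega_\sigma}\sin\theta+\frac{G^2}{4}\sin2\theta+O(G^3).$$

Put $\theta_\sigma=\theta+\sigma\pi/2$, $D=T-\pi/\nu$ and $H=\int h$. Let $r_{\sigma j}$ be the right side of the identity in (7) minus its left side. Then

$$r_{\sigma j}=\Omega T-\theta+\frac{G^2}{4}\sin2\theta+\frac{\sigma\nu D}{2}-\frac{G}{\omega_\sigma}\left[2\sigma I_{\sigma j}+(-1)^j\cos\theta\right]+O(G^3). \tag{17}$$

*Upper bound.* We take four parameters $T,\theta,y,\eta$ with $|D|\le2$, $|y|\le2$ and $|\eta|\le G$. Let $h=h_{j,|y|}+\tilde h_\eta$, with $j=0$ for $y\ge0$ and $j=1$ otherwise. The function $\tilde h_\eta$ equals $2$ on two intervals of length $|\eta|/4$ and is zero elsewhere. These intervals are centred at $\pm\pi$ if $\eta\ge0$, and at $\pm\pi/2$ otherwise.

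The two supports are disjoint, since $W_j=1+O(G)$ on the second. Thus $h$ is admissible, even and $L^1$-continuous in $(y,\eta)$, and $H=|y|+|\eta|$. Let $X_\sigma=\int h\cos2\omega_\sigma t$. By (11) and Lemma 5(b),

$$\frac{X_+-X_-}{2}=y-\frac G2y|y|+O(G^{3/2}),\qquad\frac{X_++X_-}{2}=\eta+O(G^{3/2}).$$

By (5), the solutions in Lemma 2(b) satisfy $\psi_{\sigma l}=l\pi/2+\omega_\sigma t+O(G)$ for $l=0,1$. On the support of $h$ we have $\sin2\omega_\sigma t=O(G^{1/2})$. Therefore

$$2I_{\sigma l}=H-(-1)^lX_\sigma+O(G^{3/2}).$$

Set $\mu_\sigma=(r_{\sigma0}+r_{\sigma1})/2$ and $\chi_\sigma=\omega_\sigma(r_{\sigma0}-r_{\sigma1})/(2G)$. The four residuals vanish exactly when the following four continuous functions do, and (17) gives their expansions:

$$\begin{aligned}
E_1&=(\mu_+-\mu_-)/\nu=D-|y|-|\eta|+O(G^{3/2}),\\
E_2&=-(\mu_++\mu_-)/2=\theta-\Omega T+O(G^2),\\
E_3&=(\chi_++\chi_-)/2=y-\tfrac G2y|y|-\cos\theta+O(G^{3/2}),\\
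E_4&=(\chi_+-\chi_-)/2=\eta+O(G^{3/2}).
\end{aligned}$$

Write $\gamma=\cos\Omega T$ and introduce new parameters $|\xi_i|\le G$ by

$$K(T)=\frac\pi\nu+\xi_1,\qquad\theta=\Omega T+\xi_2,\qquad y=\gamma+\frac G2\gamma|\gamma|+\xi_3,\qquad\eta=\xi_4.$$

With $b=CG^{3/2}$ and a sufficiently large absolute constant $C$,

$$|E_1-\xi_1|\le|\xi_3|+|\xi_4|+b,\quad|E_2-\xi_2|\le b,\quad|E_3-\xi_3|\le|\xi_2|+b,\quad|E_4-\xi_4|\le b.$$

The Poincaré–Miranda theorem gives a common zero in the box with half-widths $(4b,b,2b,b)$. By Lemma 2(b), this zero is an exact cooling pulse. Hence $K(T^*)\le\pi/\nu+4b$.

*Lower bound.* Consider any optimal pulse. By Theorem 3 and the upper bound, $0\le D\le2$. Since $\theta_+-\theta_-\le\nu T<3\pi$, we have $\theta_+-\theta_-=\pi$. Thus all four expressions (17) vanish for the solutions of Lemma 2(a).

Let $\rho=|\cos\theta|$, choose $j$ with $(-1)^j\cos\theta=\rho$, and put $l=1-j$ and $J=I_{+j}/\omega_++I_{-l}/\omega_-$. We use $\omega_+^{-1}+\omega_-^{-1}=2+O(G^2)$. The equations $r_{+j}-r_{-l}=0$ and $r_{+l}-r_{-j}=0$ give

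$$D-\rho=J+O(G^2),\qquad D+\rho\le(2+O(G^2))H+O(G^2).$$

In particular $H\ge\rho-O(G^2)$. The equation $r_{+j}+r_{-l}=0$ gives $\theta=\Omega T+O(G^2+GJ)$. Consequently

$$K(T)-\frac\pi\nu=J-\frac{G\rho^2}{2}+O(G^2+GJ). \tag{18}$$

By (5), the function $\psi_{+j}-\omega_+t$ has total variation $O(GJ)$, and its two endpoint values average to $j\pi/2$. Hence $\psi_{+j}=j\pi/2+\omega_+t+O(GJ)$. Likewise $\psi_{-l}=l\pi/2+\omega_-t+O(GJ)$, and so

$$\sin^2\psi_{+j}+\sin^2\psi_{-l}=W_j+O(GJ).$$

Apply Lemma 5(a) to the multiple of $h$ with mass $\min(H,\rho)=\rho+O(G^2)$. This multiple does not exceed $h$, so

$$J\ge\frac{G\rho^2}{2}-O(G^{3/2}+GJ).$$

Inserting this in (18) gives $K(T^*)\ge\pi/\nu-O(G^{3/2})$. ∎

**Corollary 7.** *Let $T_K$ be the root of $K(T)=\pi/\nu$. Then $T^*=T_K+O(G^{1/2})$. The error is $O(G^{3/2})$ wherever $|\cos\Omega T_K|$ exceeds a fixed positive number, with a constant depending on that number. As $G\to0$, the limit points of $T^*-\pi/(2G)$ fill exactly the interval $[0,1]$.*

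**Proof.** The first inequality in (16) implies $K'\ge\frac14\cos^2\Omega T-G^2$. Put $a=|T^*-T_K|\le2$. The integral of $\cos^2\Omega T$ over an interval of length $a$ is at least a constant times $a^3$. Thus (15) gives $a^3=O(G^{3/2})$. If $|\cos\Omega T_K|$ is bounded below, so is $K'$ between $T_K$ and $T^*$, which proves the second claim.

Finally, $T^*-\pi/(2G)=|\cos\Omega T_K|+o(1)$, and $\Omega T_K$ tends continuously to infinity. ∎

The rotating wave estimate $\pi/(2G)$ therefore misses an oscillating term of order one, however weak the coupling is. The pulses constructed above equal $G$ except for short sign reversals. Those near the two ends have widths that follow the circular profile (14).

## 6. Solution of the Minimum-Time Problem Near the Constant Pulses

Fix $m=2k+1$ and put $c=\cos(\pi/m)$. Implied constants may now depend on $m$. Let $g_m$ equal $G_m$ on $[0,T_m]$ and zero elsewhere. Unless stated otherwise, $\omega_\sigma$ is evaluated at $G_m$.

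For a control supported in $[-1,T_m]$, let $z_\sigma$ be the solution of $\ddot z+(1+2\sigma g)z=0$ that equals $e^{it}$ before the pulse. After the pulse it equals $A_\sigma e^{it}+B_\sigma e^{-it}$. For $g$ near $g_m$ in $L^1$, condition (3) is equivalent to

$$F(g):=\big(\arg(-A_+/A_-),\ iA_+B_+,\ -iA_-B_-\big)=0.$$

The map $F$ takes values in $\mathbb R\times\mathbb C^2$, and it is smooth on $L^1$ by the Dyson series. Variation of constants shows that, at a cooling pulse, a perturbation $u$ changes $A_\sigma$ by $i\sigma A_\sigma\int u|z_\sigma|^2$ and $B_\sigma$ by $-i\sigma\bar A_\sigma\int uz_\sigma^2$, to first order. The derivative of $F$ there has the kernel

$$V_g=\big(|z_+|^2+|z_-|^2,\ z_+^2,\ z_-^2\big).$$

Writing $V=V_{g_m}$, we have

$$F(g_m+u)=\int uV\,dt+O(\|u\|_1^2). \tag{19}$$

For $g_m$ and $t\in[0,T_m]$, we have $z_\sigma=\cos\omega_\sigma t+i\omega_\sigma^{-1}\sin\omega_\sigma t$. Hence $\sin2\omega_\sigma t=\omega_\sigma\operatorname{Im}z_\sigma^2$ and

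$$\begin{aligned}1&=(1+\sigma G_m)|z_\sigma|^2-\sigma G_m\operatorname{Re}z_\sigma^2,\\ \cos2\omega_\sigma t&=-\sigma G_m|z_\sigma|^2+(1+\sigma G_m)\operatorname{Re}z_\sigma^2.\end{aligned} \tag{20}$$

It follows that $V=Lv$ on $[0,T_m]$, where $L$ is an invertible real-linear map and

$$v(t)=(1,\ e^{2i\omega_+t},\ e^{2i\omega_-t}).$$

**Theorem 8.** *For $G=G_m+\delta$ with $\delta>0$ sufficiently small, the optimal control is unique up to sign. It is symmetric in time and consists of five bangs $G,-G,G,-G,G$. The negative bangs are centred at distance $T_m/m+O(\delta)$ from the ends, and each has length*

$$\frac{T_m\,\delta}{4G_m(1+c)}+O(\delta^2).$$

*The switching times and $T^*$ are the unique solution of (3) of this form. They are analytic in $\delta$, and*

$$T^*(G_m+\delta)=T_m-\frac{c\,T_m}{G_m(1+c)}\,\delta+O(\delta^2). \tag{21}$$

**Proof.** *Construction.* Consider five-bang pulses on $[0,T_m-\delta a_0]$ whose negative bangs have lengths $\delta a_1,\delta a_2$ and centres $s_1,s_2$. Their transition matrices are products of exponentials, and $F=0$ at $\delta=0$. Thus $L^{-1}F/\delta$ extends analytically to $\delta=0$, where by (19) it equals

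$$T_m(1,0,0)-G_m\left[a_0v(0)+2a_1v(s_1)+2a_2v(s_2)\right]. \tag{22}$$

Let $t_1=T_m/m$ and $t_2=T_m-t_1$. By (10), $v(t_1)=(1,-e^{i\pi/m},-e^{-i\pi/m})$, and $v(t_2)$ is its conjugate. So (22) vanishes at

$$s_i=t_i,\qquad a_1=a_2=\frac{T_m}{4G_m(1+c)},\qquad a_0=4ca_1. \tag{23}$$

The vectors $v(0),v(t_1),v(t_2),\dot v(t_1),\dot v(t_2)$ are linearly independent over $\mathbb R$. Indeed, sums and differences turn them into nonzero multiples of

$$(1,1,1),\quad(1,-c,-c),\quad(0,k+1,-k),\quad i(0,-1,1),\quad i(0,k+1,k).$$

The implicit function theorem now gives a unique cooling pulse with parameters near (23), and these parameters are analytic in $\delta$. This proves the upper bound in (21).

*Lower bound.* Let $g$ be optimal, with duration $T<T_m$ and $\int g\ge0$, and extend it by zero to $[0,T_m]$. By Theorem 3, every weak-* limit of such controls as $\delta\to0$ equals $g_m$. The nonnegative function $w=G-g$ therefore satisfies $\|w\|_1\to0$. By (19),

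$$\int_0^{T_m}wv\,dt=\delta T_m(1,0,0)+O\big((\delta+\|w\|_1)^2\big). \tag{24}$$

The first component gives $\|w\|_1=O(\delta)$, and hence $T_m-T=O(\delta)$.

Consider the trinomial of Fejér type

$$\Phi(t)=mc+k\cos2\omega_+t+(k+1)\cos2\omega_-t.$$

Its derivative is a nonzero multiple of $\sin(m\pi t/T_m)\cos(\pi t/T_m)$. At $t=T_m/2$ we have $\Phi\ge mc-1>0$. At $t=lT_m/m$, $0\le l\le m$, we have $\Phi=m[c+\cos(2\pi kl/m)]\ge0$, with equality only for $l=1$ and $l=m-1$. Thus $\Phi\ge0$, its only zeros are $t_1$ and $t_2$, and $\ddot\Phi>0$ at both.

Since $w=G$ on $[T,T_m]$, (24) gives

$$0\le\int_0^Tw\Phi\,dt=m\left[cT_m\delta-G_m(1+c)(T_m-T)\right]+O(\delta^2).$$

This completes the proof of (21), and it shows that $\int_0^Tw\Phi=O(\delta^2)$. The measure $w\,dt/\delta$ on $[0,T]$ therefore concentrates at $t_1$ and $t_2$. By (24) and linear independence, both limiting masses equal $2G_ma_1>0$, with $a_1$ as in (23).

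*Form of the optimal control.* By the maximum principle with its transversality condition [9], there is a real-linear functional $\ell$ of norm one such that $g=G\operatorname{sgn}\Phi_g$ almost everywhere on the set where $\Phi_g=\ell(V_g)$ is nonzero.

As $\delta\to0$, the functions $z_\sigma$ and $\dot z_\sigma$ converge uniformly. Any limit of $\Phi_g$ is therefore a nonzero real-linear functional of $v$. This limit is nonnegative, because $g\to g_m$ in $L^1$. It vanishes at $t_1$ and $t_2$, because the limiting masses there are positive. Its derivative then vanishes at these points too. These four conditions are independent, so the limit is a positive multiple of $\Phi$. After rescaling $\ell$, we have $\Phi_g\to\Phi$. In particular, $g=G$ on $[0,T]$ outside shrinking neighbourhoods of $t_1$ and $t_2$.

It remains to exclude singular arcs and extra switchings in these neighbourhoods. Write $\Phi_g=P_++P_-$, where $P_\sigma=\kappa|z_\sigma|^2+\operatorname{Re}(\lambda_\sigma z_\sigma^2)$ and $\kappa$ is common to both modes. The equations of motion give, uniformly,

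$$\ddot\Phi_g=\ddot\Phi+4(G_m-g)(P_+-P_-)+o(1). \tag{25}$$

In the limit, $P_+=b_++k\cos2\omega_+t$ and $P_-=b_-+(k+1)\cos2\omega_-t$, with $b_++b_-=mc$. By (20),

$$\kappa=(1+G_m)b_+-G_mk=(1-G_m)b_-+G_m(k+1).$$

Thus $b_+-b_-=mG_m(1-c)$, and at $t_1$ and $t_2$,

$$P_+-P_-=mG_m(1-c)+c>0.$$

Since $G_m-g\ge-\delta$, (25) shows that $\Phi_g$ is strictly convex on fixed neighbourhoods of $t_1$ and $t_2$. Each of them therefore contains exactly one negative bang. The parameters of $g$ tend to (23), so $g$ is the pulse constructed above. Its time reverse is also optimal, and uniqueness gives the symmetry. ∎

**Corollary 9.** *A constant pulse is optimal if and only if $G=G_m$ for some odd $m\ge3$.*

**Proof.** A constant cooling pulse of amplitude $G'>0$ has $G'<1/2$, since otherwise one of $M_\pm$ is not a rotation. It satisfies $T\sqrt{1\pm2G'}=k_\pm\pi$ with positive integers $k_\pm$ of opposite parity. Put $m=k_++k_-$ and $n=k_+-k_-$. As in [10],

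$$G'=\frac{mn}{m^2+n^2}\ge G_m,\qquad T=\frac\pi2\sqrt{m^2+n^2}\ge T_m.$$

If $G>G_m$, then $T^*(G)<T_m$ by (21) and the monotonicity of $T^*$. Optimality therefore requires $G=G_m$. The converse is Theorem 3. ∎

On the other side of $G_m$, the slope of the minimum time is infinite.

**Theorem 10.** *There is a constant $C_m$ such that, as $\delta\downarrow0$,*

$$(1-o(1))\left[\frac{6T_m\,\delta}{G_m(1-4G_m^2)}\right]^{1/3}\le T^*(G_m-\delta)-T_m\le C_m\,\delta^{1/3}.$$

**Proof.** *Upper bound.* For the pulse $g_m$, let $Z=z_+^2-z_-^2$ on $[0,T_m]$. Its imaginary part is nonzero and odd about $T_m/2$. Its real part,

$$\operatorname{Re}Z=(1+\omega_-^{-2})\sin^2\omega_-t-(1+\omega_+^{-2})\sin^2\omega_+t,$$

is even about $T_m/2$, negative for small $t>0$, and positive at $t=\pi/\omega_+$. We can therefore choose a bounded function $f_0\ge2$, even about $T_m/2$, with $\int f_0Z=0$. For $\xi\in\mathbb R^5$ in a bounded set, put

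$$f_\xi=f_0+\xi_1\operatorname{Re}Z+\xi_2\operatorname{Im}Z,\qquad g=G_m-\delta f_\xi\quad\text{on }[0,T_m].$$

Fix a small $\varepsilon>0$ and let $\tau=(\delta/\varepsilon)^{1/3}$. On $[-\tau,0]$, let $g$ be the real linear combination $u$ of $1,\cos2t,\sin2t$ with

$$\int u=\delta\xi_3,\qquad\int ue^{2it}=\delta\zeta,\qquad\zeta=\xi_4+i\xi_5.$$

As $\tau\to0$, the functions $1$, $\sin(2\tau s)/(2\tau)$ and $(1-\cos2\tau s)/(2\tau^2)$ tend to $1,s,s^2$ on $[-1,0]$. Their Gram matrix is thus uniformly invertible, and $\|u\|_\infty=O(\delta/\tau^3)=O(\varepsilon)$.

In the frame of the free rotation, the generator on $[-\tau,0]$ is $\sigma u(t)N(t)$, where

$$N(t)=R(-t)\begin{pmatrix}0&0\\-2&0\end{pmatrix}R(t).$$

The first Dyson term is $O(\delta)$, by the prescribed moments. Since $N(t)^2=0$, we have $N(t)N(s)=O(\tau)$. The higher terms therefore sum to $O(\tau\|u\|_1^2)=O(\varepsilon\delta)$. Now $F$ is a smooth function of the transition matrices, and $V=(2,e^{2it},e^{2it})$ for $t<0$. Hence

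$$\frac{F(g)}{\delta}=(2\xi_3,\zeta,\zeta)-\int_0^{T_m}f_\xi V\,dt+O(\varepsilon+\delta). \tag{26}$$

In the affine part of (26), the difference of the last two components is

$$-\xi_1\int(\operatorname{Re}Z)^2-i\xi_2\int(\operatorname{Im}Z)^2.$$

This affine map is therefore invertible, and its zero has $\xi_1=\xi_2=0$. Fix a closed ball around that zero on which $f_\xi\ge1$. For a small fixed $\varepsilon$ and all sufficiently small $\delta$, Brouwer's theorem gives a zero of (26) in the ball. The resulting cooling pulse has $|g|\le G_m-\delta$ and duration $T_m+(\delta/\varepsilon)^{1/3}$.

*Lower bound.* We now evaluate $\omega_\sigma$ at $G=G_m-\delta$ and write $T^*=T_m+\tau$. Here $0\le\tau=O(\delta^{1/3})$. Define $\tau_\sigma$ by $\omega_\sigma T^*=k_\sigma\pi+\omega_\sigma\tau_\sigma$, with $k_+=k+1$ and $k_-=k$. By (10),

$$\tau_\sigma=\tau-\frac{\sigma T_m\delta}{1+2\sigma G_m}+O(\delta^2).$$

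For the index $j$ with $j+k_\sigma$ odd,

$$\Gamma_{\sigma j}(\omega_\sigma T^*)=k_\sigma\pi+2\arctan\left(\omega_\sigma^{-1}\tan\frac{\omega_\sigma\tau_\sigma}{2}\right)=k_\sigma\pi+\tau_\sigma+\frac{\sigma G}{6}\tau_\sigma^3+O(\delta^{5/3}).$$

Substitution in (8) gives

$$\frac{G_m\tau^3}{3}\ge\frac{2T_m\delta}{1-4G_m^2}-O(\delta^{5/3}),$$

which is the claim. ∎

## 7. Conclusion and Future Work

We proved that the constant pulses of [5,10] are globally optimal at $G=G_m$ for every odd $m\ge3$, and that no constant pulse is optimal at any other bound. We also explained the kinks observed numerically in [10]. A small excess of coupling above $G_m$ shortens the cooling linearly, through a unique five-bang pulse, whereas a small deficit costs a time of the order of its cube root. For weak coupling the minimum time is given by (15), and for strong coupling it is determined within a factor of $7/2$.

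We have not found the optimal control for every $G$, the length of the intervals in Theorem 8, or the sharp constants in Theorems 4 and 10. The results concern exact cooling with a real coupling and no losses. Extending them to a modulated laser phase or detuning would require a replacement for (7), since the two normal modes then no longer separate.
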